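\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tensor}{\otimes}
\newcommand{\Lten}{\otimes^{\mathbf{L}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\isom}{\cong}
\newcommand{\dc}{\omega^{\bullet}}
\newcommand{\RR}{\mathbf{R}}
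\newcommand{\LL}{\mathbf{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\coh}{coh}

\begin{document}

\title{Products and Derived Equivalences of Splinters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A splinter is a scheme whose structure sheaf splits off from that of
every finite cover. We prove two permanence theorems for splinters over
an algebraically closed field of positive characteristic. The first is
that a product of splinters is a splinter. It follows from a base change
theorem for Frobenius split families, whose proof carries the
colon-killer method over from big Cohen-Macaulay algebras to finite
covers. The second is that a projective variety derived equivalent to a
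splinter is itself a splinter, and that the two varieties are
birational. This answers a question of Krah and Vial, with no hypothesis
on the singularities or on the anticanonical divisor.
\end{abstract}

\maketitle

\section{Introduction}

M.\ Hochster proved that a regular ring containing a field is a direct
summand of each of its module-finite extensions \cite{Ho73}. An integral
Noetherian scheme $X$ is called a \textit{splinter} if it behaves in the
same way, that is, if $\cO_X\ra\pi_*\cO_Z$ splits for every finite
surjective map $\pi:Z\ra X$. In characteristic $0$ this says only that
$X$ is normal. In characteristic $p$ it is a strong condition. The
theorem of Hochster and Huneke that $R^+$ is a big Cohen-Macaulay algebra
\cite{HH92} forces a splinter variety to be Cohen-Macaulay. Bhatt showed
that a splinter also splits off from the derived direct image under every
proper cover \cite{Bh}. Krah and Vial showed that a projective splinter
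of positive dimension has negative Kodaira dimension and trivial Nori
fundamental group scheme \cite{KV}. It is often hard, however, to decide
whether a construction preserves splinters, because the new scheme has
finite covers unrelated to those of the old one. This article treats two
constructions: taking products, and passing to a derived equivalent
variety.

For big Cohen-Macaulay algebras over complete local domains of
characteristic $p$, Dietz proved a tensor product theorem and a base
change theorem \cite[Theorems 8.4 and 8.10]{D}. His tool is the
\textit{durable colon-killer} \cite[Theorem 4.8]{D}, which develops an
argument of Hochster \cite[Theorem 11.1]{Ho94}. One solves the problem
after inverting a single element, and then observes that the denominators
stay bounded as the Frobenius endomorphism is iterated, so that they
cannot be a real obstruction. The algebras obtained in this way need not
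be integral extensions, and so they say nothing directly about splinters.
We will apply the same principle to a splitting. We show in
Proposition~\ref{fixed} that over an algebraically closed field a
splitting can be chosen to be fixed by Frobenius, and in
Lemma~\ref{durable} that bounded denominators then force its coefficients
to be integral.

The outcome is Theorem~\ref{basechange}: the total space of a flat,
relatively Frobenius split family is a splinter as soon as the base and
the geometric generic fiber are splinters. We deduce in
Theorem~\ref{product} that the product of two splinter varieties is a
splinter. The closest earlier results are the ascent of splinters along
\'etale maps, due to Datta and Tucker \cite{DT1}, and along regular maps
in equal characteristic, due to Lyu \cite{Ly}. The latter covers the
product of two affine splinters when one factor is smooth. Analogous
statements for $F$-regularity are due to Hashimoto \cite{Has03, Has10}.
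As far as we know, the product theorem is new even for two smooth
projective varieties.

Our second subject is a question of Krah and Vial \cite{KV}: is being a
splinter a derived invariant of Gorenstein projective varieties in
characteristic $p$? They gave a positive answer for normal Gorenstein
varieties whose anticanonical divisor is big. Theorem~\ref{derived} gives
a positive answer for all projective varieties over an algebraically
closed field, Gorenstein or not. It also shows that a derived partner of
a splinter is birational to it, and that the two canonical sheaves agree
on a common model. In particular, Kawamata's conjecture that derived
equivalence implies $K$-equivalence for birational varieties \cite{Ka}
holds for smooth projective splinters. The same proof shows that global
$F$-regularity is a derived invariant of all projective varieties, which
extends another result of \cite{KV}.

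The replacement for bigness is Proposition~\ref{curves}, which says that
a projective splinter is not covered by curves on which its canonical
sheaf is torsion. Given this, we follow the strategy of Bondal and Orlov
\cite{BO} and of Kawamata \cite{Ka}, and study the support of a
Fourier-Mukai kernel. As in the proof of \cite[Theorem 8.4]{D}, the main
task is to single out one component and to see that the others do no
harm. Frobenius enters this part of the article through Bhatt's theorems,
and not through colon-killers. We do not treat mixed characteristic, nor
derived equivalences over fields that are not algebraically closed.

\section{Notation and Background}

All schemes are separated and of characteristic $p>0$. We write $q$ for a
power $p^e$ of $p$, and $k$ for an algebraically closed field. A
\textit{variety} is an integral scheme of finite type over an
algebraically closed field, which is $k$ unless another is named. An
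\textit{alteration} is a surjective, generically finite morphism of
projective varieties.

\subsection{Splinters}

\begin{defn}
Let $X$ be an integral Noetherian scheme. A \textit{splitting} of a
coherent $\cO_X$-algebra $\cA$ is an $\cO_X$-linear map
$\psi:\cA\ra\cO_X$ with $\psi(1)=1$. We call $X$ a \textit{splinter} if
every coherent $\cO_X$-algebra whose support is $X$ has a splitting.
\end{defn}

It is enough to test the algebras $\pi_*\cO_Z$, where $Z$ is integral and
$\pi$ is finite and surjective. Splinters are normal, and splinter
varieties are Cohen-Macaulay; see \cite{HH92} and \cite[Section 6]{Bh}.
We will use two further results of Bhatt.

\begin{thm}[Theorems 1.4 and 1.5, \cite{Bh}]\label{bhatt}
\hfill
\begin{enumerate}
\item[(a)] If $X$ is a splinter and $\pi:Z\ra X$ is proper and
surjective, then $\cO_X\ra\RR\pi_*\cO_Z$ has a left inverse in the
derived category.
\item[(b)] If $C$ is a proper scheme over a field, then there is a finite
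surjective map $C'\ra C$ such that $H^i(C,\cO_C)\ra H^i(C',\cO_{C'})$ is
zero for all $i>0$.
\end{enumerate}
\end{thm}

If $A$ is a domain, then $A^+$ is its integral closure in an algebraic
closure $K$ of its fraction field. Similarly, $B^+$ is the normalization
of an integral scheme $B$ in an algebraic closure of its function field.
Both are perfect.

\subsection{Frobenius splittings}

A \textit{Frobenius splitting} of a scheme $X$ is an additive map of
sheaves $\phi:\cO_X\ra\cO_X$ such that $\phi(1)=1$ and
$\phi(a^pb)=a\phi(b)$. It extends to localizations, and its existence
implies that $X$ is reduced. Every splinter variety has one, because its
Frobenius morphism $F$ is finite.

A normal projective variety $X$ is \textit{globally $F$-regular} if, for
every effective Cartier divisor $D$, the map $\cO_X\ra F^e_*\cO_X(D)$
splits for some $e$; see \cite{SS}. Such a variety is a splinter
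\cite[Proposition 3.10]{KV}.

\subsection{Duality}

Let $X$ be a projective variety of dimension $d$. We write $\dc_X$ for
its dualizing complex over $k$ and put $\omega_X=H^{-d}(\dc_X)$. This
sheaf is torsion-free of rank one, and $\dc_X=\omega_X[d]$ exactly when
$X$ is Cohen-Macaulay. Every endomorphism of $\dc_X$ is a scalar, since
$H^0(X,\cO_X)=k$.

For an alteration $\pi:Z\ra X$, the Grothendieck dual of
$\cO_X\ra\RR\pi_*\cO_Z$ is a map $\RR\pi_*\dc_Z\ra\dc_X$. In degree $-d$
it gives the trace
$$
\Tr_\pi:\pi_*\omega_Z\ra\omega_X.
$$
Traces are compatible with composition. If $\pi$ is birational, then
$\Tr_\pi$ is an isomorphism at the generic point. If $\pi$ is finite,
then $\pi_*\omega_Z=\mathscr{H}om(\pi_*\cO_Z,\omega_X)$, and $\Tr_\pi$ is
evaluation at $1$.

For a morphism $g:T\ra X$ from an integral Noetherian scheme, we write
$g^\flat\omega_X$ for the quotient of $g^*\omega_X$ by its torsion.

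\subsection{Derived equivalences}

Let $D(X)$ be the derived category of quasi-coherent sheaves on $X$. Two
projective varieties are \textit{derived equivalent} if there is a
$k$-linear exact equivalence between their categories of perfect
complexes. An equivalence $D^b(\coh X)\isom D^b(\coh Y)$ restricts to one
of these by \cite[Proposition 1.11]{Or}. An object $\cP$ of
$D(X\times Y)$ is the \textit{kernel} of the functor
$$
\Phi_\cP:D(X)\ra D(Y),\qquad
E\mapsto\RR\pr_{Y*}(\cP\Lten\pr_X^*E).
$$

\begin{thm}[Corollary 9.13, \cite{LO}]\label{kernel}
If $X$ and $Y$ are derived equivalent projective varieties of positive
dimension, then there is an object $\cP$ of $D^b(\coh X\times Y)$ such
that $\Phi_\cP$ restricts to an equivalence on perfect complexes.
\end{thm}

Since $\Phi_\cP$ preserves direct sums and the perfect complexes are
compact generators, $\Phi_\cP$ is then an equivalence $D(X)\ra D(Y)$. See
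also \cite{Bal}.

\begin{thm}[Theorem 8.9, \cite{To}]\label{toen}
For varieties $X$ and $Y$, the assignment $\cP\mapsto\Phi_\cP$ is a
bijection from isomorphism classes in $D(X\times Y)$ to isomorphism
classes of direct sum preserving $k$-linear dg functors between the
standard enhancements of $D(X)$ and $D(Y)$.
\end{thm}

\section{Fixed Splittings and Their Denominators}

In this section we find splittings that are fixed by Frobenius, and we
prove the lemma that will remove their denominators.

Let $Z$ be a variety over an algebraically closed field $K$, let $\phi$
be a Frobenius splitting of $Z$, and let $\cA$ be a coherent
$\cO_Z$-algebra. For $\psi$ in $H:=\Hom(\cA,\cO_Z)$, define
$$
(\Theta\psi)(a):=\phi(\psi(a^p)).
$$
Then $\Theta\psi\in H$. The operator $\Theta$ is additive, satisfies
$\Theta(\lambda^p\psi)=\lambda\Theta\psi$ for $\lambda\in K$, and carries
splittings to splittings. It is the operator used in \cite{DT2} to show
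that trace ideals are compatible with Frobenius.

Cover $Z$ by finitely many open affines $\Spec R_i$, and fix generators
for each $K$-algebra $R_i$. For $r\in R_i$, let $\deg r\geq0$ be the
least $n$ such that $r$ is a polynomial of degree at most $n$ in these
generators. Choose generators $a_{ij}$ for the $R_i$-module of sections
of $\cA$, and write
$$
a_{ij}^p=\sum_l r_{ijl}\,a_{il},\qquad r_{ijl}\in R_i.
$$
Put $\|\psi\|:=\max_{i,j}\deg\psi(a_{ij})$, and let $H_N$ be the space of
all $\psi$ with $\|\psi\|\leq N$. It is finite-dimensional over $K$,
because $\psi$ is determined by the elements $\psi(a_{ij})$. The next
lemma is a form of Anderson's contraction estimate \cite{An}.

\begin{lemma}\label{contract}
There is an integer $N$ such that $\Theta(H_N)\subseteq H_N$ and such
that every $\psi\in H$ has $\Theta^e\psi\in H_N$ for $e\gg0$. It depends
only on $\phi$, on the rings $R_i$ with their generators, and on an upper
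bound for the numbers $\deg r_{ijl}$.
\end{lemma}
\begin{proof}
Let $x_1,\ldots,x_n$ be the generators of $R_i$. Since $K$ is perfect,
any $r\in R_i$ can be written as $\sum_\alpha x^\alpha g_\alpha^p$, where
$0\leq\alpha_1,\ldots,\alpha_n<p$ and $\deg g_\alpha\leq(\deg r)/p$. Then
$\phi(r)=\sum_\alpha g_\alpha\phi(x^\alpha)$, and so
$\deg\phi(r)\leq(\deg r)/p+M_1$, where $M_1$ bounds the degrees of the
finitely many elements $\phi(x^\alpha)$ for all $i$. Let $M_2$ bound the
numbers $\deg r_{ijl}$, and put $M:=M_1+M_2$. From
$$
(\Theta\psi)(a_{ij})=\phi\Big(\sum_l r_{ijl}\,\psi(a_{il})\Big)
$$
we obtain $\|\Theta\psi\|\leq\|\psi\|/2+M$. Take $N:=2M$. If
$\|\psi\|\leq N$, then $\|\Theta\psi\|\leq N$, and otherwise
$\|\Theta\psi\|<\|\psi\|$.
\end{proof}

\begin{prop}\label{fixed}
If $\cA$ has a splitting, then it has a splitting $\psi$ with
$\Theta\psi=\psi$.
\end{prop}
\begin{proof}
Take $N$ from Lemma~\ref{contract}, and let $V$ be the space of all
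$\psi\in H_N$ such that $\psi(1)$ is a constant in $K$. Then $V$ is
finite-dimensional, is stable under $\Theta$, and contains a splitting.
The subspaces $\Theta^e(V)$ decrease to a subspace $V'$ on which $\Theta$
is bijective, and $V'$ still contains a splitting. The inverse of
$\Theta$ on $V'$ is a bijective $p$-linear map, so $V'$ has a basis of
fixed vectors \cite[Section 14]{Mum}. Some member $\psi$ of this basis
has $\psi(1)\neq0$. Since $\psi(1)=(\Theta\psi)(1)=\psi(1)^{1/p}$, we
have $\psi(1)\in\Fp$. Therefore $\psi/\psi(1)$ is a fixed splitting.
\end{proof}

In the following lemma the element $c$ plays the part of a durable
colon-killer.

\begin{lemma}\label{durable}
Let $A$ be a normal Noetherian domain, and let $K$ be the fraction field
of $A^+$. Let $R$ be a flat $A$-algebra such that $R\tensor_AA^+$ has a
Frobenius splitting $\phi$. Suppose that $b\in R\tensor_AK$, that $c$ is
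a nonzero element of $A$, and that $c^{1/q}b\in R\tensor_AA^+$ for all
$q$. Then $b\in R\tensor_AA^+$.
\end{lemma}
\begin{proof}
All tensor products are over $A$. By flatness, tensoring with $R$
preserves inclusions and finite intersections of submodules of $K$.
Choose a finite extension $K'$ of the fraction field of $A$ with
$b\in R\tensor K'$, and put $A':=A^+\cap K'$. Then
$$
cb^q\in(R\tensor A^+)\cap(R\tensor K')=R\tensor A'
\qquad\text{for all }q.
$$
The ring $A'$ is a Krull domain \cite[VII, \S1, no.\ 8]{Bou}, so $K'/A'$
embeds in the direct sum of the modules $K'/A'_\fp$, where $\fp$ runs
over the height one primes of $A'$. By flatness again, it suffices to
show that $b\in R_V:=R\tensor V$ for each discrete valuation ring
$V=A'_\fp$.

Let $t$ be a uniformizer of $V$. We claim that $R_V/tR_V$ is reduced.
Choose a prime $\fq$ of $A^+$ lying over $\fp$. Every element of $\fq$ is
the $p^{th}$ power of an element of $\fq$, so $\phi$ preserves the ideal
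$\fq(R\tensor A^+)$. Hence $R\tensor(A^+/\fq)$ is Frobenius split, and so
is reduced. Its localization $R\tensor\kappa(\fq)$ is reduced too, and
contains $R\tensor\kappa(\fp)=R_V/tR_V$. This proves the claim.

If $b\notin R_V$, write $b=t^{-n}b_0$ with $n\geq1$ and
$b_0\in R_V\setminus tR_V$. Then $cb_0^q\in t^{nq}R_V$. Since $t$ is not
a zerodivisor on $R_V$, we get $b_0^q\in tR_V$ as soon as $nq$ exceeds
the valuation of $c$. This contradicts the claim.
\end{proof}

\section{Base Change and Products}

We first treat an extension of the ground field. The variety is not
assumed to be affine or proper, so its splittings are not a priori
governed by finitely many equations. The uniformity in
Lemma~\ref{contract} takes care of this.

\begin{lemma}\label{field}
Let $X$ be a splinter variety over $k$, and let $K$ be an algebraically
closed field containing $k$. Then $X_K$ is a splinter.
\end{lemma}
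\begin{proof}
Any coherent algebra on $X_K$ with full support is obtained by base
change from a coherent algebra $\cA$ on $X\times\Spec\Lambda$, where
$\Lambda$ is a finitely generated $k$-subalgebra of $K$. The support of
$\cA$ is closed and contains the generic point, so it is everything.
Thus, for each closed point $t$ of $\Spec\Lambda$, the algebra $\cA_t$ on
$X$ has full support and has a splitting.

Fix a Frobenius splitting of $X$ and a finite affine cover $\Spec R_i$
with generators, as in the previous section. Over each
$R_i\tensor_k\Lambda$, choose a finite presentation of the module $\cA$
with generators $a_{ij}$, and expressions for the elements $a_{ij}^p$ in
terms of them. The coefficients of these expressions specialize to
elements of $R_i$ whose degrees are bounded independently of $t$. By
Lemma~\ref{contract}, there is a single $N$ such that every $\cA_t$ has a
splitting $\psi_t$ with $\|\psi_t\|\leq N$.

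Let $\Lambda\ra\kappa$ be a map to a field. To give a splitting of
$\cA\tensor_\Lambda\kappa$ with $\|\psi\|\leq N$ is to give elements
$\psi(a_{ij})$ of degree at most $N$ in $R_i\tensor_k\kappa$ that satisfy
the relations of the presentations, agree on the affine overlaps, and
send $1$ to $1$. These conditions form one finite system of linear
equations with coefficients in $\Lambda$, specialized to $\kappa$. The
system has a solution at every closed point. The ranks of its matrix and
of its augmented matrix are constant on a dense open subset of
$\Spec\Lambda$, so it also has a solution over the fraction field of
$\Lambda$, and hence over $K$.
\end{proof}

We can now prove the base change theorem.

\begin{thm}\label{basechange}
Let $B$ be a splinter, let $K$ be an algebraic closure of its function
field, and let $f:X\ra B$ be flat and of finite type. Suppose that
\begin{enumerate}
\item[(i)] the geometric generic fiber $X_K$ is a splinter, and
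\item[(ii)] $X\times_BB^+$ is Frobenius split.
\end{enumerate}
Then $X$ is a splinter.
\end{thm}
\begin{proof}
The scheme $X$ is integral, because $f$ is flat and $X_K$ is integral.
Let $\phi$ be a Frobenius splitting of $X\times_BB^+$. It localizes to
one of $X_K$. Let $\cA$ be a coherent $\cO_X$-algebra with full support.
By (i) and Proposition~\ref{fixed}, its base change $\cA_K$ has a
splitting $\psi$ with $\Theta\psi=\psi$. Thus
$$
\psi(a)=\phi^e(\psi(a^q))\qquad\text{for all sections }a
\text{ and all }q=p^e.
$$

Let $\Spec A\subseteq B$ and $\Spec R\subseteq f^{-1}(\Spec A)$ be open
affines, and let $S$ be the ring of sections of $\cA$ over $\Spec R$.
Since $S$ is a finitely generated $R$-module, there is a nonzero $c\in A$
with $c\psi(S)\subseteq R\tensor_AA^+$. For $s\in S$ and any $q$, we then
have
$$
c^{1/q}\psi(s)=c^{1/q}\phi^e(\psi(s^q))=\phi^e(c\psi(s^q))
\in R\tensor_AA^+.
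$$
Lemma~\ref{durable} gives $\psi(s)\in R\tensor_AA^+$.

It follows that $\psi$ restricts to an $\cO_X$-linear map
$\cA\ra f^*\cO_{B^+}$, where we view $\cO_{B^+}$ as a quasi-coherent
algebra on $B$. This algebra is the directed union of its coherent
subalgebras. As $\cA$ is coherent and $f$ is flat, $\psi$ takes its
values in $f^*\cB$ for one such subalgebra $\cB$. Finally, $\cB$ has a
splitting $\chi$ because $B$ is a splinter, and $f^*\chi\circ\psi$ is a
splitting of $\cA$.
\end{proof}

\begin{remk}
Condition (ii) holds whenever the relative Frobenius of $f$ splits,
because such a splitting survives base change and $B^+$ is perfect. The
special fibers are not required to be splinters, or even to be normal.
\end{remk}

\begin{thm}\label{product}
Let $X$ be a splinter variety over $k$, and let $B$ be any splinter over
$k$. Then $X\times_kB$ is a splinter. Consequently, a product of two
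varieties is a splinter if and only if both factors are splinters.
\end{thm}
\begin{proof}
We apply Theorem~\ref{basechange} to the projection $X\times_kB\ra B$.
Condition (i) is Lemma~\ref{field}. If $\phi$ is a Frobenius splitting of
$X$, then $r\tensor a\mapsto\phi(r)\tensor a^{1/p}$ is well defined and
is a Frobenius splitting of $X\times_kB^+$, which gives (ii).

Conversely, suppose that a product $X\times X'$ of varieties is a
splinter. Given a coherent algebra on $X$ with full support, split its
pullback to $X\times X'$, and restrict the splitting to $X\times\{x'\}$
for a closed point $x'$.
\end{proof}

In the affine case, the theorem says that $R\tensor_kS$ is a splinter
whenever $R$ and $S$ are splinter $k$-algebras and $R$ is finitely
generated.

\section{Splinters and Canonical Sheaves}

A derived equivalence does not respect tensor products, and so it does
not carry finite covers to finite covers. It does respect Serre duality.
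To prepare for this, we restate the splinter condition in terms of
canonical sheaves.

\begin{defn}
Let $\pi:Z\ra X$ be an alteration. A \textit{trace section} for $\pi$ is
a map $\sigma:\pi^*\omega_X\ra\omega_Z$ such that the composite
$$
\omega_X\ra\pi_*\omega_Z\overset{\Tr_\pi}{\longrightarrow}\omega_X
$$
of its adjoint with the trace is nonzero.
\end{defn}

If $Z'\ra Z\ra X$ are alterations and $Z'\ra X$ has a trace section, then
composing with the trace of $Z'\ra Z$ gives one for $Z\ra X$.

\begin{lemma}\label{criterion}
A Cohen-Macaulay projective variety $X$ is a splinter if and only if
every alteration of $X$ has a trace section.
\end{lemma}
\begin{proof}
Let $d=\dim X$. If $X$ is a splinter and $\pi:Z\ra X$ is an alteration,
then Theorem~\ref{bhatt}(a) and duality give a right inverse of
$\RR\pi_*\dc_Z\ra\dc_X$. In degree $-d$ this is a right inverse of
$\Tr_\pi$.

Conversely, let $\pi$ be a finite alteration with a trace section. We
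obtain maps
$$
\dc_X=\omega_X[d]\ra\pi_*\omega_Z[d]\ra\pi_*\dc_Z\ra\dc_X
$$
whose composite is nonzero, and so is a nonzero scalar. Dualizing, we see
that $\cO_X\ra\pi_*\cO_Z$ splits.
\end{proof}

Since $\omega_Z$ is torsion-free, a trace section factors through
$\pi^\flat\omega_X$. This lets us move the splinter property along a
birational correspondence. The next lemma is a variant of the transfer
results of \cite{KV} that does not require the canonical sheaves to be
invertible.

\begin{lemma}\label{transfer}
Let $g:T\ra X$ and $h:T\ra Y$ be birational morphisms of projective
varieties, with $X$ and $Y$ Cohen-Macaulay. Suppose that
$g^\flat\omega_X$ and $h^\flat\omega_Y$ are both isomorphic to the same
line bundle $\cM$. If $X$ is a splinter (resp., globally $F$-regular),
then so is $Y$.
\end{lemma}
\begin{proof}
Let $\rho:Z\ra T$ be an alteration. Then
$(g\rho)^\flat\omega_X=\rho^*\cM$. Whether a map $\omega_X\ra\omega_X$ is
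nonzero can be tested at the generic point, where $g$ is an isomorphism.
Therefore, the trace sections for $g\rho$ are exactly the maps
$\rho^*\cM\ra\omega_Z$ for which the induced map
$$
\cM\ra\rho_*\omega_Z\overset{\Tr_\rho}{\longrightarrow}\omega_T
$$
is nonzero. The same description applies to $h\rho$, so $g\rho$ and
$h\rho$ have the same trace sections. Every alteration of $Y$ is
dominated by one of the form $h\rho$. The statement about splinters now
follows from Lemma~\ref{criterion}.

Suppose that $X$ is globally $F$-regular. We have just seen that $Y$ is a
splinter, so it is normal. Let $D$ be an effective Cartier divisor on
$Y$. The trace embeds $g_*(\omega_T(-h^*D))$ in $\omega_X$, and its image
contains $\omega_X(-G)$ for some effective Cartier divisor $G$. Choose
$e$ such that $\cO_X\ra F^e_*\cO_X(G)$ splits. Dually, there is a map
$\omega_X\ra F^e_*(\omega_X(-G))$ with nonzero trace. It gives a trace
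section for $g\circ F^e$ with values in $\omega_T(-h^*D)$, where the
source of $F^e:T\ra T$ is a $k$-variety through $F^e$. This is also a
trace section for $h\circ F^e$, and so yields a map
$\omega_Y\ra F^e_*(\omega_Y(-D))$ with nonzero trace. Dualizing once
more, we find that $\cO_Y\ra F^e_*\cO_Y(D)$ splits.
\end{proof}

We next show that the canonical sheaf of a projective splinter cannot be
torsion on a covering family of curves. We state the result in terms of
the generic member of the family.

\begin{prop}\label{curves}
Let $X$ be a projective splinter of dimension $d\geq1$. Let $L$ be a
finitely generated field extension of $k$ of transcendence degree $d-1$,
and let $C$ be a regular integral projective curve over $L$. If
$g:C\ra X$ is a dominant $k$-morphism, then the line bundle
$g^\flat\omega_X$ is not torsion.
\end{prop}
\begin{proof}
Suppose that it is torsion. It becomes trivial on the associated cyclic
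cover of $C$. After replacing $C$ by the normalization of a component of
that cover, we may assume that $g^\flat\omega_X=\cO_C$. By
Theorem~\ref{bhatt}(b), there is a finite surjective map $\rho:C'\ra C$
that kills $H^1(C,\cO_C)$. We may take $C'$ to be regular and integral.

Choose a projective variety $B$ with function field $L$. Let $Z$ and $Z'$
be the normalizations, in the function fields of $C$ and $C'$, of the
closure of the image of $C$ in $X\times B$. Then $Z'\ra Z$ is finite and
$Z\ra X$ is an alteration. The generic fibers of $Z$ and $Z'$ over $B$
are $C$ and $C'$, and the restriction of $\omega_Z$ to $C$ is isomorphic
to the dualizing sheaf $\omega_{C/L}$.

By Lemma~\ref{criterion}, the alteration $Z'\ra X$ has a trace section
$\sigma$. Its restriction to $C'$ factors through
$(g\rho)^\flat\omega_X=\cO_{C'}$, and so is a global section of
$\omega_{Z'}|_{C'}$. By duality for the finite map $Z'\ra Z$, this
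section is an $\cO_C$-linear map
$$
\lambda:\rho_*\cO_{C'}\ra\omega_{C/L},
$$
and its trace to $C$ is $\lambda(1)$. The trace from $Z'$ to $X$ factors
through $Z$ and is nonzero on $\sigma$, so $\lambda(1)\neq0$. By Serre
duality, the map $H^1(C,\cO_C)\ra H^1(C,\omega_{C/L})$ induced by
$\lambda(1)$ is nonzero. But it factors through the zero map
$H^1(C,\cO_C)\ra H^1(C',\cO_{C'})$, a contradiction.
\end{proof}

\section{Derived Equivalences of Splinters}

Until Theorem~\ref{derived}, let $X$ be a projective splinter of
dimension $d\geq1$, and let $Y$ be a projective variety of positive
dimension that is derived equivalent to $X$. Fix a kernel $\cP$ as in
Theorem~\ref{kernel}, put $\Phi:=\Phi_\cP$, and let
$W\subseteq X\times Y$ be the support of $\cP$. We will find a component
of $W$ that leads to the situation of Lemma~\ref{transfer}.

For a closed point $x$ of $X$, the object $\Phi(k(x))$ is the derived
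restriction of $\cP$ to $\{x\}\times Y$. Its support is the fiber $W_x$,
which is therefore nonempty. Every object in the image of $\Phi$ is
supported in $\pr_Y(W)$. Hence $W$ maps onto both $X$ and $Y$.

\begin{lemma}\label{serre}
There is an isomorphism $\cP\Lten\pr_X^*\dc_X\isom\cP\Lten\pr_Y^*\dc_Y$.
\end{lemma}
\begin{proof}
For $E$ perfect on $X$ and $E'$ arbitrary in $D(X)$, Grothendieck duality
gives
$$
\RHom(E',E\Lten\dc_X)\isom\Hom_k(\RHom(E,E'),k),
$$
naturally at the level of dg enhancements. The same holds on $Y$. The
equivalence $\Phi$ is a dg functor and preserves perfect complexes. Thus
$\Phi(E\Lten\dc_X)$ and $\Phi(E)\Lten\dc_Y$ represent the same dg
functor, naturally in $E$. The dg functors $\Phi(-\Lten\dc_X)$ and
$\Phi(-)\Lten\dc_Y$ preserve direct sums and are isomorphic on perfect
complexes, so they are isomorphic. Their kernels are the two objects in
the statement, and we conclude by Theorem~\ref{toen}.
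\end{proof}

Results on the derived invariance of the Cohen-Macaulay and Gorenstein
conditions appear in \cite{HLS}. We need a pointwise version.

\begin{lemma}\label{depth}
The variety $Y$ is Cohen-Macaulay of dimension $d$. Moreover, if $w$ is a
point of $W$, then $X$ is Gorenstein at $\pr_X(w)$ if and only if $Y$ is
Gorenstein at $\pr_Y(w)$.
\end{lemma}
\begin{proof}
For a bounded above complex $E$ with coherent cohomology and a closed
point $z$, consider the Laurent series
$$
P_{E,z}(t):=\sum_i\dim_kH^{-i}(E\Lten k(z))\,t^i.
$$
It is multiplicative in $E$, and it is nonzero exactly when $z$ lies in
the support of $E$. For $E=\dc_X$ and $z=x$ it equals the Bass series
$\sum_i\dim_k\Ext^i(k,\cO_{X,x})\,t^i$. The order of the Bass series is
the depth of $\cO_{X,x}$, and the series is a power of $t$ exactly when
$\cO_{X,x}$ is Gorenstein.

Let $w=(x,y)$ be a closed point of $W$. Apply $P_{-,w}$ to
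Lemma~\ref{serre} and cancel $P_{\cP,w}$. We find that $\cO_{X,x}$ and
$\cO_{Y,y}$ have the same Bass series. Since $X$ is Cohen-Macaulay and
$W$ maps onto $Y$, every closed point of $Y$ has depth $d$. Considering a
smooth point gives $\dim Y=d$, and so $Y$ is Cohen-Macaulay. Finally, the
preimages in $W$ of the two Gorenstein loci are open sets with the same
closed points, so they are equal.
\end{proof}

We may now replace $\dc_X$ and $\dc_Y$ by $\omega_X$ and $\omega_Y$ in
Lemma~\ref{serre}. The next lemma adapts Kawamata's determinant argument
\cite{Ka} to canonical sheaves that need not be invertible.

\begin{lemma}\label{pullback}
Let $T$ be a normal integral Noetherian $k$-scheme with generic point
$\tau$. Let $u=(g,h):T\ra X\times Y$ be a morphism with image in $W$ such
that $g$ is dominant. Suppose that $g^\flat\omega_X$ and
$h^\flat\omega_Y$ are line bundles. Then $\cQ:=\LL u^*\cP$ has a
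cohomology sheaf of positive rank, and if $r$ is the rank of any such
sheaf, then
$$
(g^\flat\omega_X)^{\tensor r}\isom(h^\flat\omega_Y)^{\tensor r}.
$$
\end{lemma}
\begin{proof}
The stalk of $\cQ$ at $\tau$ is nonzero because $u(\tau)\in W$. Let
$\cH=H^m(\cQ)$ have rank $r>0$. Let $\cN$ be either $\LL g^*\omega_X$ or
$\LL h^*\omega_Y$, and let $\cM$ be the corresponding line bundle, that
is, $H^0(\cN)$ modulo torsion. By Lemma~\ref{depth}, $\tau$ maps into the
Gorenstein loci of both $X$ and $Y$. Hence $H^j(\cN)$ is a torsion sheaf
for $j\neq0$.

Consider the natural map
$$
\cH\tensor H^0(\cN)\ra H^m(\cQ\Lten\cN).
$$
Over the local ring of a point of codimension one, which is a discrete
valuation ring, each complex is the direct sum of its shifted cohomology
modules. There the map is the inclusion of a direct summand. The other
summands have the form $\Tor_l(H^i(\cQ),H^j(\cN))$ with $l=1$ or
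$j\neq0$, and so they are torsion. Since $T$ is normal, it follows that
the reflexive hull of $H^m(\cQ\Lten\cN)$ is $\cH^{**}\tensor\cM$.

By Lemma~\ref{serre}, the complex $\cQ\Lten\cN$ is the same for the two
choices of $\cN$. Therefore
$\cH^{**}\tensor g^\flat\omega_X\isom\cH^{**}\tensor h^\flat\omega_Y$.
Take determinants and cancel the class of $\det\cH$ in the divisor class
group of $T$.
\end{proof}

The following lemma is where we use that $X$ is a splinter, and not
merely Cohen-Macaulay.

\begin{lemma}\label{finite}
If a closed subvariety $\Gamma\subseteq W$ maps onto $X$, then
$\dim\Gamma=d$ and $\Gamma$ maps onto $Y$.
\end{lemma}
\begin{proof}
Since $\dim\Gamma\geq d=\dim Y$, it suffices to show that
$\dim\pr_Y(\Gamma)=\dim\Gamma$. Suppose not, and choose a counterexample
$\Gamma$ of least dimension.

Assume first that $\dim\Gamma>d$. Then each fiber of $\Gamma\ra X$ is a
closed subset of $Y$ of positive dimension. Choose an ample effective
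Cartier divisor $G$ on $Y$ that does not contain $\pr_Y(\Gamma)$. It
meets every fiber, so some component $\Gamma'$ of
$\Gamma\cap\pr_Y^{-1}(G)$ maps onto $X$. We have
$$
\dim\pr_Y(\Gamma')\leq\dim\pr_Y(\Gamma)-1<\dim\Gamma-1=\dim\Gamma',
$$
which contradicts minimality.

Thus $\dim\Gamma=d$ and $\dim\pr_Y(\Gamma)\leq d-1$. Choose a subfield
$L$ of $k(\Gamma)$ of transcendence degree $d-1$ over $k$ that contains
the function field of $\pr_Y(\Gamma)$. Let $C$ be the regular projective
curve over $L$ with function field $k(\Gamma)$. As $\Gamma$ is proper,
there is a dominant morphism $(g,h):C\ra\Gamma$. The map $h$ factors
through $\Spec L$, and the point of $Y$ in its image is Gorenstein by
Lemma~\ref{depth}. Hence $h^\flat\omega_Y\isom\cO_C$.
Lemma~\ref{pullback} now shows that $g^\flat\omega_X$ is torsion, which
contradicts Proposition~\ref{curves}.
\end{proof}

\begin{prop}\label{birational}
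Exactly one component $\Gamma$ of $W$ maps onto $X$. Both $\Gamma\ra X$
and $\Gamma\ra Y$ are birational, and the stalk of $\cP$ at the generic
point of $\Gamma$ is a shift of the residue field.
\end{prop}
\begin{proof}
By Lemma~\ref{finite}, there is a dense open set $U$ of smooth points of
$X$ over which $W$ is finite. For a closed point $x\in U$, the complex
$E:=\Phi(k(x))$ is perfect and has finite support. It also has
$\Hom(E,E)=k$ and $\Hom(E,E[i])=0$ for $i<0$. As in \cite{BO}, it follows
that
\begin{equation}\label{point}
\Phi(k(x))\isom k(y)[n]
\end{equation}
for some closed point $y$ and some integer $n$. Indeed, $E$ is
indecomposable, so it is supported at one point. There is then a nonzero
map from its highest cohomology sheaf to its lowest. This would give an
endomorphism of negative degree unless $E$ is a shifted sheaf. Finally, a
module of finite length with only scalar endomorphisms is simple.

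By (\ref{point}), the cohomology of $\RR\pr_{X*}\cP\Lten k(x)$ has total
dimension one for all closed points $x\in U$. The ranks of the cohomology
sheaves of $\RR\pr_{X*}\cP$ therefore add up to one. Since $W$ is finite
over $U$, this sum of ranks equals
\begin{equation}\label{ranks}
\sum_\gamma\,[k(\gamma):k(X)]\sum_i
\operatorname{length}H^i(\cP)_\gamma,
\end{equation}
where $\gamma$ runs over the generic points of the components of $W$ that
map onto $X$. So there is just one such component $\Gamma$, it is
birational to $X$, and $\cP_\gamma$ is a shift of $k(\gamma)$.

By Lemma~\ref{finite}, $\Gamma$ maps onto $Y$. Hence a general closed
point $y$ of $Y$ occurs in (\ref{point}) for some $x\in U$. For any
closed point $x'$ of $X$, we have
$$
\RHom(\Phi(k(x')),k(y))\isom\RHom(k(x'),k(x))[-n].
$$
The left side is nonzero exactly when $(x',y)\in W$, and the right side
is nonzero exactly when $x'=x$. So $W$ is finite over a dense open subset
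of $Y$. Similarly,
$$
\RHom(\RR\pr_{Y*}\cP,k(y))=\RHom(\Phi(\cO_X),k(y))
\isom\RHom(\cO_X,k(x))[-n]
$$
has total dimension one. The analogue of (\ref{ranks}) for $Y$ then gives
$[k(\Gamma):k(Y)]=1$.
\end{proof}

We are ready to answer the question of Krah and Vial.

\begin{thm}\label{derived}
Let $X$ and $Y$ be derived equivalent projective varieties over an
algebraically closed field of positive characteristic. If $X$ is a
splinter, then $Y$ is a splinter. Moreover, there are birational
morphisms $g:T\ra X$ and $h:T\ra Y$ from a normal projective variety such
that $g^\flat\omega_X$ and $h^\flat\omega_Y$ are isomorphic line bundles.
\end{thm}
\begin{proof}
A variety is a point exactly when no perfect complex $E$ with
$\Hom(E,E)=k$ has $\Hom(E,E[1])\neq0$, as one sees from the residue field
of a smooth point. So if one of $X$ and $Y$ is a point, then both are,
and we may assume that we are in the setting of this section.

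Let $\Gamma$ be the component from Proposition~\ref{birational}. The
sheaves $\omega_X$ and $\omega_Y$ are torsion-free of rank one. After
blowing up $\Gamma$ and normalizing, we obtain a birational morphism
$u=(g,h):T\ra\Gamma$ such that $g^\flat\omega_X$ and $h^\flat\omega_Y$
are line bundles. Both $g$ and $h$ are birational. At the generic point
$\gamma$, the complex $\LL u^*\cP$ is a shift of
$k(\gamma)\Lten k(\gamma)$, the tensor product being taken over the local
ring of $X\times Y$ at $\gamma$. Its highest cohomology has rank one.
Thus we may take $r=1$ in Lemma~\ref{pullback}, and
$g^\flat\omega_X\isom h^\flat\omega_Y$. By Lemma~\ref{depth}, $Y$ is
Cohen-Macaulay, and so Lemma~\ref{transfer} shows that $Y$ is a splinter.
\end{proof}

When $X$ is Gorenstein, so is $Y$ by Lemma~\ref{depth}, and the last
statement of the theorem says that $X$ and $Y$ are $K$-equivalent. In
\cite{KV} the following consequence was obtained for Gorenstein
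varieties.

\begin{cor}
A projective variety that is derived equivalent to a globally $F$-regular
projective variety is globally $F$-regular.
\end{cor}
\begin{proof}
Globally $F$-regular varieties are splinters, so Theorem~\ref{derived}
applies and provides the morphisms needed in Lemma~\ref{transfer}.
\end{proof}

Our two permanence theorems can also be used together.

\begin{cor}
Let $X_1,\ldots,X_m$ and $Y_1,\ldots,Y_n$ be projective varieties such
that $X_1\times\cdots\times X_m$ is derived equivalent to
$Y_1\times\cdots\times Y_n$. If every $X_i$ is a splinter, then every
$Y_j$ is a splinter.
\end{cor}
\begin{proof}
The first product is a splinter by Theorem~\ref{product}, and so the
second is a splinter by Theorem~\ref{derived}. Its factors are then
splinters by Theorem~\ref{product}.
\end{proof}

\end{document}
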